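\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\db}{\bar\partial}
\newcommand{\Smin}{S_{\min}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
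\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Almost graded structures of minimal width]
{Lax operator algebras and almost graded structures of minimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Almost graded structures are constructed on every Lax operator algebra of a
semi-simple Lie algebra, with no genericity assumption, and a lower bound for
their width is proved. For $N$ incoming and $M$ outgoing points the bound is
always attained up to an error of at most $\lceil 7/(2N)\rceil$. For $M\le N+1$
it is attained exactly, except possibly for data related to odd theta
characteristics, where exceptions do occur. For a simple Lie algebra, every
two-sided almost graded structure is shown to come from a splitting of the
marked points, and to admit an essentially unique almost graded central extension.
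\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Krichever and Sheinman \cite{KSlax} discovered that the Lax operators on a
Riemann surface defined in \cite{Klax} form Lie algebras. Following an
observation of Vinberg, Sheinman \cite{Sh} extended the construction to all
semi-simple Lie algebras $\g$. The basic property of these algebras is that they
are almost graded in the sense of Krichever and Novikov \cite{KN}. On a surface
of genus $g$ with $N$ incoming and $M$ outgoing points this means that
\begin{equation}\label{E:intro}
 \La=\bigoplus_{m\in\Z}\La_m,\qquad \dim\La_m=N\dim\g,\qquad
 [\La_m,\La_n]\subseteq\bigoplus_{p=m+n}^{m+n+S}\La_p .
\end{equation}
We call $S$ the \emph{width}. It measures the failure of $\La$ to be graded.

In \cite[Theorem 2.2]{Sh} the relations \eqref{E:intro} are stated with $S=g$,
and the dimension count there requires generic data. The treatment of the
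classical Lie algebras by Schlichenmaier \cite{Sch} and the later survey
\cite{ShSurvey} state them with an unspecified constant $S$. The closest
explicit value known to us concerns Krichever--Novikov function algebras with
$M=1$, $g\ne1$ and generic points. It is $1+\lceil (g-1)/N\rceil$ for generic
degrees $m,n$, and must be increased by $1$ or $2$ to cover all degrees
\cite[\S2]{SSwzw}. We know of no earlier lower bound valid for all choices of the
subspaces $\La_m$.

Here we ask for the least possible width $\Smin$, for arbitrary data. Let $\hh$ be
the smallest Coxeter number of a simple ideal of $\g$, and put
\begin{equation}\label{E:S0}
 \mu=\max\Big\{N,\ \frac{N+M}2,\ \frac{\hh+2}{2\hh+2}\,M\Big\},\qquad
 S_0=\Big\lceil\frac{g-1+\mu}{N}\Big\rceil .
\end{equation}
We prove that always
\[
 S_0\le\Smin\le S_0+\Big\lceil\frac{7}{2N}\Big\rceil ,
\]
and that $\Smin=S_0$ if $M\le N+1$ and no divisor supported at the $N+M$ points is an
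odd theta characteristic. Thus for $M\le N$ the value $g$ can be divided by about $N$. On
the other hand, it cannot be achieved when $N=1<M$, so that the value of $S$ in
\cite{Sh} needs a correction.

The equality $\Smin=S_0$ does not hold for all data: we give counterexamples in
every odd genus. We do not determine the exact position of $\Smin$ in the above
interval for all $M\ge N+2$, nor for all data related to odd theta characteristics.

The upper bounds rest on the fact that a Lax operator algebra is the algebra of
sections, over the punctured surface, of \emph{any} adjoint bundle. We may therefore
choose a general bundle even when the points are special. This calls for
vanishing theorems for twists of a general adjoint bundle by an arbitrary fixed
line bundle, or by arbitrary fixed lattices. For $\mathfrak{sl}(n)$ and a theta
characteristic, this question was treated by Hitchin \cite{Hit} by means of spectral
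curves; see also \cite{BM} on Pfaffians of adjoint bundles.

The main result is Theorem \ref{T:width}. It is formulated in
Section \ref{S:width}, which also contains the lower bound and
Theorem \ref{T:type} on arbitrary almost graded structures. The vanishing
theorems are proved in Section \ref{S:vanish}, and the upper bounds in
Section \ref{S:constr}. In Section \ref{S:central} the classification of almost
graded central extensions given in \cite{SSlax,Sch,Sh} is extended to all these
structures. Section \ref{S:ex} contains the counterexamples.

\section{The current algebra and the width of its almost graded structures}
\label{S:width}

Let $\g$ be a complex semi-simple Lie algebra with Killing form
$\langle\cdot,\cdot\rangle$ and adjoint group $G_{\rm ad}$. Let $\Sigma$ be a compact
Riemann surface of genus $g$ with canonical bundle $K$, and let $\Pi,\Gamma\subset\Sigma$
be disjoint finite sets. To each $\gamma\in\Gamma$ attach a semi-simple element
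$h_\gamma\in\g$ such that $\ad h_\gamma$ has integer eigenvalues, and denote the
eigenspaces by $\g_q^\gamma$. The \emph{Lax operator algebra} $\La$ of \cite{Sh}
consists of the meromorphic maps $L\colon\Sigma\to\g$ without poles outside
$\Pi\cup\Gamma$ such that, in a local coordinate at each $\gamma\in\Gamma$,
\begin{equation}\label{E:expan}
 L(z)=\sum_p L_pz^p,\qquad L_p\in\bigoplus_{q\le p}\g_q^\gamma .
\end{equation}
No condition is imposed on the points or on the elements $h_\gamma$.

Split $\Pi$ into non-empty sets $P=\{P_1,\dots,P_N\}$ and $Q=\{Q_1,\dots,Q_M\}$.
We also write $P$ and $Q$ for the corresponding reduced divisors. Put
\[
 F^m=\{L\in\La\mid \ord_{P_i}L\ge m,\ i=1,\dots,N\}.
\]

\begin{definition}
An \emph{almost graded structure} is a decomposition $\La=\bigoplus_{m\in\Z}\La_m$
into finite-dimensional subspaces such that
$[\La_m,\La_n]\subseteq\bigoplus_{p=m+n-R}^{m+n+S}\La_p$ for some fixed integers $R,S\ge0$.
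Its partial sums are denoted by $\La_{\ge m}$ and $\La_{\le m}$. We call it
\emph{adapted} if $\La_{\ge m}=F^m$ for all $m$. The least $S$ occurring for an
adapted structure is denoted by $\Smin$.
\end{definition}

An adapted structure satisfies \eqref{E:intro}, because $[F^m,F^n]\subseteq F^{m+n}$
and, $\Sigma\setminus Q$ being affine, $F^m/F^{m+1}\cong\g^N$. The customary
structures are adapted, see \cite[\S3.1]{Sch}.

Recall that a theta characteristic is a line bundle $\ell$ with $\ell^2\cong K$,
and that its parity is that of $h^0(\ell)$. We call the data \emph{resonant} if
both of the following hold:
\begin{itemize}
\item some divisor supported on $\Pi$ represents an odd theta characteristic;
\item $g=1$, or $\g$ has a simple ideal of odd rank.
\end{itemize}
Data of genus $0$ are never resonant, and data of genus $1$ always are. On a given
surface of genus $g\ge2$, the resonant $\Pi$ lie in a countable union of proper subvarieties.

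\begin{theorem}\label{T:width}
Every Lax operator algebra has an adapted almost graded structure. With $\mu$ and
$S_0$ given by \eqref{E:S0}, the following holds.
\begin{itemize}
\item[$1^\circ$] $\Smin\ge S_0$.
\item[$2^\circ$] For non-resonant data, $\Smin\le\lceil (g-1+\max\{N,M\})/N\rceil$.
In particular, for such data $\Smin=S_0$ if $M\le N+1$.
\item[$3^\circ$] For all data with $M\le N$, $\Smin\le 1+\lceil g/N\rceil$. In
particular, then $\Smin\le S_0+1$, and $\Smin=S_0$ if $N$ does not divide $g-1$.
\item[$4^\circ$] For all data, $\Smin\le\lceil (g+\frac52+\mu)/N\rceil$.
\end{itemize}
\end{theorem}

\begin{remark}
For special data the subspaces $\La_m$ defined in \cite{Sh} cannot be used. For
example, let $\g=\mathfrak{sl}(2)$, with the same grading of depth one at all
$\gamma\in\Gamma$. By the Riemann--Roch theorem the $\g_{-1}$-valued elements of such a
subspace already form a space of dimension at least $N+|\Gamma|$, which exceeds
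$N\dim\g$ when $|\Gamma|>2N$.
\end{remark}

Our second theorem concerns structures which need not be adapted. Call a subspace
of $\La$ \emph{bounded at} $x\in\Pi$ if the orders of its elements at $x$ are bounded
below. An almost graded structure is \emph{of type $(P,Q)$} if $\La_{\ge1}$ is bounded
at all $P_i$ and $\La_{\le0}$ is bounded at all $Q_j$. It is \emph{two-sided} if
both of these subspaces are infinite-dimensional.

\begin{theorem}\label{T:type}
\begin{itemize}
\item[]
\item[$1^\circ$] Every adapted structure is of type $(P,Q)$. If $\g$ is simple,
every two-sided structure is of type $(P,Q)$ for exactly one splitting of $\Pi$.
\item[$2^\circ$] Every structure of type $(P,Q)$ satisfies
\[
 (R+S)\,\sup_m\dim\La_m\ \ge\ \Big(g-1+\frac{|\Pi|}2\Big)\dim\g .
\]
\end{itemize}
\end{theorem}

We begin by removing the points of $\Gamma$. The interpretation of Lax operators as
sections of a bundle goes back to \cite{Klax}.

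\begin{proposition}\label{P:gauge}
Let $E$ be the adjoint bundle of any principal $G_{\rm ad}$-bundle on $\Sigma$. There is
a meromorphic gauge transformation identifying $\La$ with the algebra of meromorphic
sections of $E$ holomorphic outside $\Pi$, and preserving orders at the points $P_i$.
\end{proposition}

\begin{proof}
Condition \eqref{E:expan} says that $z^{-\ad h_\gamma}L$ is holomorphic at $\gamma$.
Since $z^{\ad h_\gamma}$ takes values in $G_{\rm ad}$, the algebra $\La$ consists of the sections
over $\Sigma\setminus\Pi$ of the adjoint bundle with these transition functions. A
principal bundle with connected semi-simple structure group is algebraically
trivial on $\Sigma\setminus\{Q_1\}$; see \cite{Har} and \cite[Theorem 3]{DS}. So any two
such bundles are isomorphic there.
\end{proof}

For the rest of this section we take $E$ trivial. Thus $\La=\g\otimes\A$, where
$\A=\cO(\Sigma\setminus\Pi)$ is the algebra of regular functions. The next proof uses
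operators commuting up to finite rank, in the spirit of Tate \cite{Tate}.

\begin{proof}[Proof of Theorem \ref{T:type}{[\,$1^\circ$]}]
Each operator $\ad L$ shifts degrees by a bounded amount. So does multiplication by
$f\in\A$, since it equals $\sum_a\ad(fX_a)\ad X^a$ for dual bases $X_a$, $X^a$ of
$\g$. Let $\pi$ be the projection onto $\La_{\ge1}$ along $\La_{\le0}$. For each of
these operators $T$, the commutator $[\pi,T]$ vanishes on $\La_m$ for large $|m|$, and hence
has finite rank.

Let $x\in\Pi$, let $z$ be a coordinate at $x$, and let $f\in\A$ have a pole at $x$. Put
\[
 \phi(L)=\lim_{k\to\infty}f^{-k}\pi(f^kL)
 =\pi(L)+\sum_{k\ge0}f^{-k-1}[\pi,f](f^kL)\ \in\g((z)).
\]
As $[\pi,f]$ has finite rank, the series converges $z$-adically, and the order of
$\phi(L)-\pi(L)$ is bounded below independently of $L$. For $T$ as above,
\[
 \phi(TL)-T\phi(L)=\lim_{k\to\infty} f^{-k}[\pi,T](f^kL)=0 .
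\]
So $\phi$ is $\A$-linear and $\g$-equivariant. By Schur's lemma it acts on
$\s\otimes\A$, for each simple ideal $\s$, as a scalar $\varepsilon\in\C((z))$.

It follows that the $\s$-components of $(1-\varepsilon)\La_{\ge1}$ and of
$\varepsilon\La_{\le0}$ are bounded at $x$. One of the two scalars is non-zero, and
$\s\otimes\A$ is unbounded. Hence exactly one of $\La_{\ge1}$, $\La_{\le0}$ has its
$\s$-component bounded at $x$.

For an adapted structure all components of $\La_{\ge1}=F^1$ are unbounded at $Q_j$, which
gives the first claim. For simple $\g$ we obtain a unique splitting of $\Pi$. Both
parts are non-empty in the two-sided case, since a subspace bounded at every point
of $\Pi$ is finite-dimensional.
\end{proof}

A \emph{lattice} in $\s((w))$ is a finitely generated $\C[[w]]$-submodule $\Lambda$ of
full rank. Its \emph{volume} is
$\vol\Lambda=\dim(\Lambda/w^k\s[[w]])-k\dim\s$ for large $k$.

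\begin{lemma}\label{L:lattice}
Consider a structure of type $(P,Q)$. Let $\s$ be a simple ideal of $\g$ with Borel
subalgebra $\fb$, and let $w$ be a coordinate at $Q_j$. Denote by
$\Lambda_m=\Lambda_m^j\subset\s((w))$ the $\C[[w]]$-span of the $\s$-components of the elements
of $\La_{\le m-S}$, and by $o_m$ the least order of an element of $\Lambda_m$.
\begin{itemize}
\item[(a)] Each $\La_{\le m}$ contains a subspace of finite codimension in
$\g\otimes\cO(\Sigma\setminus P)$.
\item[(b)] The $\Lambda_m$ are lattices, $[\Lambda_m,\Lambda_n]\subseteq\Lambda_{m+n}$,
and $o_m+o_n\to+\infty$ as $m+n\to-\infty$.
\item[(c)] $\langle\Lambda_0,\Lambda_0\rangle\subseteq\C[[w]]$ and
$\langle\Lambda_0,\Lambda_{-1}\rangle\subseteq w\C[[w]]$.
\item[(d)] $\vol\Lambda_0\le0$, \ $\vol\Lambda_0+\vol\Lambda_{-1}\le-\dim\s$, \ and
$\vol\Lambda_{-1}\le-\dim\fb$.
\end{itemize}
The same holds with $P$ and $Q$ interchanged, $\La_{\le m}$ replaced by
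$\La_{\ge -m}$, and $S$ replaced by $R$.
\end{lemma}

\begin{proof}
(a) The components in $\La_{\ge m+1}$ of the elements of $\g\otimes\cO(\Sigma\setminus P)$
form a space which is bounded both at $P$ and at $Q$. Hence it is finite-dimensional.

(b) The module $\Lambda_m$ is bounded by assumption and has full rank by (a). The
inclusion follows from $[\La_{\le m-S},\La_{\le n-S}]\subseteq\La_{\le m+n-S}$. Let
$f\in\A$ have a pole at $Q_j$. For some $a$ we have $f^k\La_{\le-ka}\subseteq\La_{\le0}$
for all $k\ge0$. Therefore $o_m\to+\infty$ as $m\to-\infty$.

By Burnside's theorem $\ad\s$ generates the associative algebra $\End\s$. Since
$\Lambda_m$ is stable under the lattice $\Lambda_0$, it is stable under
$w^b(\End\s)[[w]]$ for some $b$ independent of $m$. Thus
$\Lambda_m\supseteq w^{o_m+b}\s[[w]]$. Taking commutators gives
$o_m+o_n\ge o_{m+n}-2b$.

(c) For $X,Y\in\Lambda_0$ the operator $\ad X\ad Y$ preserves $\Lambda_0$. If
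$Y\in\Lambda_{-1}$, its $k$-th power maps $\Lambda_0$ to $\Lambda_{-k}$, so it is nilpotent on
$\Lambda_0/w\Lambda_0$. Now take the trace.

(d) Lattices dual with respect to the Killing form have opposite volumes, so the
first two inequalities follow from (c).

For the third, recall that the Iwahori subalgebras are the conjugates of
$\fb+w\s[[w]]$. For large $l$, those lying between $w^l\Lambda_0$ and $w^{-l}\Lambda_0$
form a non-empty projective variety; see \cite{KL}. The operators $\ad X$,
$X\in\Lambda_{-1}$, are topologically nilpotent. Their exponentials are automorphisms
of $\s((w))$, which act on $w^{-l}\Lambda_0/w^l\Lambda_0$ through a connected unipotent group.
By Borel's fixed point theorem $\Lambda_{-1}$ normalizes an Iwahori subalgebra, and
hence lies in it. Conjugation preserves volumes, so we may assume that this subalgebra is
$\fb+w\s[[w]]$. Its topologically nilpotent elements form the lattice
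$[\fb,\fb]+w\s[[w]]$, of volume $-\dim\fb$.

The last statement of the lemma follows by reversing the degrees.
\end{proof}

Below we compute cohomology from the affine covering of $\Sigma$ by $\Sigma\setminus P$
and $\Sigma\setminus Q$:
\begin{equation}\label{E:cech}
 H^1(\V)=H^0(\Sigma\setminus\Pi,\V)\big/
 \big(H^0(\Sigma\setminus P,\V)+H^0(\Sigma\setminus Q,\V)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:width}{[\,$1^\circ$]}]
Take an adapted structure, and a simple ideal $\s$ with Coxeter number $\hh$. Then
$\dim\fb/\dim\s=(\hh+2)/(2\hh+2)$. Let $\V_m$ be the bundle of $\s$-valued functions
which have order at least $m-S+1$ at each $P_i$ and expansion in $\Lambda_m^j$ at each $Q_j$.
Since $\La=\La_{\le m-S}+F^{m-S+1}$, formula \eqref{E:cech} gives $H^1(\V_m)=0$.
Hence $\chi(\V_m)\ge0$. By the Riemann--Roch theorem this reads
\begin{equation}\label{E:lower}
 NS\ \ge\ g-1+N(m+1)-\frac1{\dim\s}\sum_{j=1}^M\vol\Lambda_m^j .
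\end{equation}
Apply Lemma \ref{L:lattice}(d) to this inequality for $m=0$, to the mean of the
inequalities for $m=0$ and $m=-1$, and to the inequality for $m=-1$. The three
results together say that $NS\ge g-1+\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:type}{[\,$2^\circ$]}]
Let $(a,b)$ be $(0,-1)$ or $(-1,0)$. Define a bundle by the lattices of
Lemma \ref{L:lattice}, summed over the simple ideals, with index $a$ at the points $P_i$ and index $b$ at
the points $Q_j$. By \eqref{E:cech} its $H^1$ is a quotient of
$\bigoplus_{b-S<p<R-a}\La_p$, a sum of $R+S$ terms. By Lemma \ref{L:lattice}(d) the
Euler characteristics of the two bundles add up to at most $(2-2g-|\Pi|)\dim\g$.
Since $h^1\ge-\chi$, the inequality follows.
\end{proof}

\section{Twists of a general adjoint bundle}\label{S:vanish}

In this section and the next, $\g$ is simple, of rank $r$ and dimension
$\nu=r(\hh+1)$. Let $G$ be the corresponding simply connected group, and $T$ a maximal torus
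with Lie algebra $\ft$. We write $w$ for a fixed coordinate at any of the points $Q_j$.

Let $\B$ be the stack of $G$-bundles on $\Sigma$ with framings, that is, trivializations of
the fibres, at $Q_1,\dots,Q_M$. It is smooth and irreducible; see \cite{DS,LS}. We say that a property holds
for a \emph{general} bundle if it holds on a countable intersection of non-empty open
substacks. Such an intersection is non-empty, as one sees on a smooth irreducible chart.
By semicontinuity, an upper bound for $h^0$ or $h^1$ holds for a general bundle as soon as it holds for one.

Let $E$ denote the adjoint bundle. By a \emph{system of lattices} we mean a collection
$\Lambda=(\Lambda^1,\dots,\Lambda^M)$ of lattices in $\g((w))$, each stable under
$\ad(w\g[[w]])$. We put $\vol\Lambda=\sum_j\vol\Lambda^j$. Extend the framings to formal
trivializations, and let $E_\Lambda$ be the sheaf of meromorphic sections of $E$ which are holomorphic outside $Q$ and
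have expansion in $\Lambda^j$ at $Q_j$. By the stability condition it does not
depend on the extensions. Its degree is $\vol\Lambda$.

For $\V=E_\Lambda(D)$, with $D$ a divisor, the Killing form identifies the elements of
$H^0(\V^*\otimes K)=H^1(\V)^*$ with meromorphic $E$-valued $1$-forms. Part (a) below is
the usual Petri argument; compare \cite{Hit}.

\begin{proposition}\label{P:gap}
Fix $\Lambda$ and $D$. Put $\V=E_\Lambda(D)$, $V=H^0(\V)$ and $W=H^0(\V^*\otimes K)$.
Fix also a point $x$ near which $\V=E(kx)$ for some $k$. For a general bundle:
\begin{itemize}
\item[(a)] $[V,W]=0$;
\item[(b)] if $V\ne0$ and $W\ne0$, no non-zero element of $V$ or of $W$ vanishes at $x$;
\item[(c)] $H^1(\V)=0$ if $\chi(\V)\ge\nu-r$, and $H^0(\V)=0$ if $\chi(\V)\le-(\nu-r)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) On the open substack where $h^0(\V)$ is minimal, every $s\in V$ extends to every
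first order deformation of the bundle, because $\B$ is smooth. Let $y$ be a point outside $Q$ and the
support of $D$, with coordinate $z$, and trivialize $E$ near $y$. Deform the bundle by
regluing at $y$ with $1+\tau X/z$, where $X\in\g$ and $\tau^2=0$. The extension of $s$
gives a section of $\V(y)$ with principal part $[X,s(y)]/z$. Pair it with $t\in W$. The
residue theorem gives $\langle[X,s(y)],t(y)\rangle=0$. As $X$ and $y$ are arbitrary, $[s,t]=0$.

(b) We may assume that (a) holds for all twists $\V(ix)$, $i\in\Z$. Suppose that $s\in V$ and
$t\in W$ are non-zero and that one of them vanishes at $x$. Replacing $\V$ by a twist, we
may assume that $s(x)\ne0$ and $t(x)=0$. Let $X\in E_x$. By (a), $[X,s(x)]$ is orthogonal to the
values at $x$ of all elements of $W$. By Serre duality there is then a section $\sigma$ of
$\V(x)$ with principal part $[X,s(x)]/z$. Since $t\in H^0(\V(x)^*\otimes K)$, part (a)
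for $\V(x)$ gives $[\sigma,t]=0$. Hence the leading coefficient $\bar t$ of $t$ at $x$ satisfies
$\ad\bar t\,\ad s(x)=0$.

This is impossible. Indeed, the pairs $([u],[v])\in\mathbb P\g\times\mathbb P\g$ with $\ad u\ad v=0$
form a closed $G$-stable set. If it were non-empty, it would contain a point fixed by
a Borel subgroup, namely $([e_\theta],[e_\theta])$ with $e_\theta$ a highest root vector. But
$(\ad e_\theta)^2\ne0$.

(c) Suppose that $V\ne0$ and $W\ne0$. By (a) and (b), evaluation at $x$ embeds each of them in the
centralizer of a non-zero element of $\g$. The adjoint representation is irreducible, so
some conjugate of this element has all its root components non-zero. The centralizer of that conjugate meets $\ft$ in
zero. Thus $1\le\dim V,\dim W\le\nu-r$, and $|\chi(\V)|<\nu-r$.
\end{proof}

For twists by line bundles the case $\chi=0$ can be treated as well.

\begin{proposition}\label{P:theta}
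Let $\ell$ be any line bundle of degree $g-1$. Put $\epsilon=1$ if $\ell^2\cong K$, and
$\epsilon=0$ otherwise. For a general bundle:
\begin{itemize}
\item[(a)] if $g\ge2$, then $h^0(E\otimes\ell)\le\epsilon$;
\item[(b)] if $H^0(E\otimes\ell)\ne0$, then $\ell$ is an odd theta characteristic, and
either $g=1$ or $r$ is odd.
\end{itemize}
\end{proposition}

\begin{proof}
(a) We use induction on $r$. We start from a bundle with a reduction to a Levi subgroup and
show that almost none of its sections survive a second order deformation.

\emph{Step 1: the initial bundle.}
Let $\varpi$ be the fundamental coweight of an end vertex of the Dynkin diagram, and let
$\g=\bigoplus_p\g_p$ be the grading it defines. Then $\g_0=\C\varpi\oplus\g'$, where $\g'$ is
simple of rank $r-1$, or zero if $r=1$. The subspaces $\g_{\pm1}$ are dual to each other and
generate $\g$, so $\g_0$ acts faithfully on $\g_1$. If $\g'\ne0$, then $\dim\g_1\ge2$.

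Take a general principal bundle for the simply connected group of $\g'$, with adjoint
bundle $E'$, and a general line bundle $A$ of degree zero. Let $E_p$ be the bundle associated
with $\g_p$, tensored with $A^p$. Then $E=\bigoplus_pE_p$ is the adjoint bundle of a
topologically trivial $G_{\rm ad}$-bundle, hence of a $G$-bundle, and $E_0=\cO\varpi\oplus E'$.

For $p\ne0$ the bundle $E_p\otimes\ell$ has no cohomology. Indeed, this is an open condition,
and it holds when the principal bundle is trivial and $A$ is general. Also $H^0(E')=0$, since
for $g\ge2$ a general principal bundle is stable \cite{Ram}. Put
\begin{align*}
 V&=H^0(E\otimes\ell)=\varpi H^0(\ell)\oplus V', & V'&=H^0(E'\otimes\ell),\\
 W&=H^0(E\otimes K\ell^{-1})=\varpi H^0(K\ell^{-1})\oplus W', & W'&=H^0(E'\otimes K\ell^{-1}).
\end{align*}
We have $\dim V=\dim W$, and by induction $\dim V'=\dim W'\le\epsilon$. If $V'\ne0$, then $V'$ and
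$W'$ are the same line. Therefore $[V,W]=0$.

\emph{Step 2: the obstruction.}
Let $\xi_\pm$ be $(0,1)$-forms with values in $E_{\pm1}$. The operator
$\db+\tau\ad(\xi_++\xi_-)$ defines a $G$-bundle for each $\tau\in\C$. Split off the part on which $\db$
is invertible. For small $\tau$ this identifies the holomorphic sections of the deformed bundle $E\otimes\ell$
with the kernel of a map $\Phi(\tau)\colon V\to H^1(E\otimes\ell)=W^*$, holomorphic in $\tau$.
Its linear term vanishes because $E_{\pm1}\otimes\ell$ has no cohomology. So
$\Phi(\tau)=-\tau^2B_\xi+O(\tau^3)$, where $B_\xi(v)$ is the class of
\[
 \big[\xi_-,\db^{-1}[\xi_+,v]\big]+\big[\xi_+,\db^{-1}[\xi_-,v]\big].
\]
It suffices to find $\xi=(\xi_+,\xi_-)$ with $\dim\ker B_\xi\le\epsilon$.

If $\xi_+=\db X$, then $B_\xi(v)$ is the class of $[[\xi_-,X],v]$. It pairs to zero with $W$, since
$[V,W]=0$. The same applies to $\xi_-$. Hence $B_\xi$ depends only on the class of $\xi$ in
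$\Xi=H^1(E_1)\times H^1(E_{-1})$.

Fix a non-zero $s\in H^0(\ell)$, with divisor $D$, and put $U_\pm=H^0(D,E_{\pm1}\otimes\ell)$.
The connecting homomorphisms $U_\pm\to H^1(E_{\pm1})$ are isomorphisms. Their inverses are as follows.
Choose $\xi_\pm$ vanishing near $D$, solve $\db u_\pm=s\xi_\pm$, and restrict $u_\pm$ to the subscheme $D$.
Since $[\xi_\pm,\varpi s]=\mp s\xi_\pm$, the class $B_\xi(\varpi s)$ is represented by
$[\xi_+,u_-]+[u_+,\xi_-]=s^{-1}\db[u_+,u_-]$. By Stokes' theorem, $B_\xi(\varpi s)=0$ if and only if
\begin{equation}\label{E:quadrics}
 \sum_{x\in D}\res_x\frac{\langle[t,u_+],u_-\rangle}{s}=0\qquad\text{for all }t\in W .
\end{equation}

\emph{Step 3: the codimension of \eqref{E:quadrics}.}
The residue pairing identifies $H^0(D,E_1\otimes K)$ with $U_-^*$. So each $t\in W$ gives a linear map
$\ad t\colon U_+\to U_-^*$. Let $\overline W$ be the space of these maps. By faithfulness, $t$ gives
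the zero map only if it is divisible by $s$. If $\epsilon=0$, then $W'=0$ and
$H^0(K\ell^{-2})=0$, so this forces $t=0$. If $\epsilon=1$, it forces $t\in sH^0(E_0)=\C\varpi s$. Thus
\[
 \dim\overline W=h^0(\ell)+\dim V'-\epsilon .
\]

Let $Y_j\subseteq\overline W$ be the closed cone of maps of rank at most $j$. We claim that $\dim Y_j\le j$.
Let $\overline W_0$ be the image of $\varpi H^0(K\ell^{-1})$. After trivializing the line bundles on $D$, it
becomes a subspace of the ring $\cO_D$, and $t_0\in\cO_D$ has rank $\dim\g_1\cdot\dim(t_0\cO_D)$.
The ring $\cO_D$ has finitely many ideals. Therefore
\[
 \dim(Y_j\cap\overline W_0)\le j/\dim\g_1 .
\]
This proves the claim if $W'=0$. Otherwise $\overline W_0$ has codimension at most one and $\dim\g_1\ge2$. Then
$\dim Y_j\le\lfloor j/2\rfloor+1\le j$ for $j\ge1$, while $Y_0=0$.

By the claim, the variety of pairs $(t,u_+)\in\overline W\times U_+$ with $t(u_+)=0$ has dimension at most
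$\dim U_+$. Hence the vectors $u_+$ whose annihilator in $\overline W$ has dimension $i$ form a set of codimension
at least $i$. For such $u_+$, the equations \eqref{E:quadrics} impose $\dim\overline W-i$ independent
linear conditions on $u_-$. So \eqref{E:quadrics} defines a subvariety of $\Xi$ of codimension at least
$\dim\overline W$.

\emph{Step 4: conclusion.}
By Step 3, the variety of pairs $(\xi,[s])\in\Xi\times\mathbb PH^0(\ell)$ with $B_\xi(\varpi s)=0$ has dimension at most
\[
 \dim\Xi+h^0(\ell)-1-\dim\overline W=\dim\Xi-1+\epsilon-\dim V' .
\]
For general $\xi$, therefore, $\ker B_\xi\cap\varpi H^0(\ell)$ has dimension at most $\epsilon-\dim V'$.
This gives $\dim\ker B_\xi\le\epsilon$.

(b) Let $g\ge2$. By (a) we may assume that $\ell^2\cong K$ and $h^0(E\otimes\ell)=1$. By Mumford's theorem \cite{Mum},
the parity of $h^0(E\otimes\ell)$ is constant in a connected family of orthogonal bundles $E$. Comparison with the
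trivial bundle shows that $\nu h^0(\ell)$ is odd. It remains to note that $\nu\equiv r\pmod2$.

Let $g\le1$. Unless $g=1$ and $\ell=\cO$, which is the odd theta characteristic, we have $H^0(\ell)=0$. Then
$H^0(E\otimes\ell)=0$ for a general $T$-bundle of degree zero.
\end{proof}

\section{Construction of almost graded structures}\label{S:constr}

The algebra $\La$ is the direct sum of the Lax operator algebras of the simple ideals of $\g$, and a direct sum of
adapted structures is adapted. So it suffices to prove the upper bounds for simple $\g$. We
identify $\La$ with the sections of a framed adjoint bundle $E$ by Proposition \ref{P:gauge}.

Given $S\ge0$, put $\Delta=NS-N-g+1$. For systems of lattices $\Lambda_m^\pm$, $m\in\Z$, put
$\V_m^\pm=E_{\Lambda_m^\pm}(-(m-S+1)P)$. By the Riemann--Roch theorem,
\begin{equation}\label{E:chi}
 \chi(\V_m^\pm)=\vol\Lambda_m^\pm-\nu(Nm-\Delta).
\end{equation}

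\begin{lemma}\label{L:split}
Let $\Lambda_m^-\subseteq\Lambda_m^+$ be two increasing sequences of systems of lattices, each with
union $\g((w))$ and intersection $0$ at every $Q_j$. Assume that:
\begin{itemize}
\item[(i)] any two of the systems $\Lambda_m^\pm$ are comparable under inclusion;
\item[(ii)] $[\Lambda_m^+,\Lambda_n^+]\subseteq\Lambda_{m+n}^-$ for all $m,n$;
\item[(iii)] $H^0(\V_m^-)=0$ and $H^1(\V_m^+)=0$ for all $m$.
\end{itemize}
Then $\La$ has an adapted structure of width at most $S$.
\end{lemma}

\begin{proof}
Let $J_m^\pm\subset\La$ consist of the elements with expansions in $\Lambda_m^\pm$. By (i), these subspaces
are the members of one increasing chain $(J_q)_{q\in\Z}$. Choose a complement $C_{p,q}$ to
$(F^{p+1}\cap J_q)+(F^p\cap J_{q-1})$ in $F^p\cap J_q$. The latter space is finite-dimensional, and it
vanishes for fixed $q$ and large $p$, as well as for fixed $p$ and small $q$. As for any two flags in a
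finite-dimensional space,
\[
 F^p\cap J_q=\bigoplus_{p'\ge p,\ q'\le q}C_{p',q'} .
\]
Hence $\La=\bigoplus C_{p,q}$, and all the spaces $F^p$, $J_q$ are partial sums of this decomposition.

Put $\La_p=\bigoplus_qC_{p,q}$. Then $\La_{\ge p}=F^p$. By (iii) and \eqref{E:cech} we have
$J_m^-\cap F^{m-S+1}=0$ and $J_m^++F^{m-S+1}=\La$. For partial sums this means that
$J_m^-\subseteq\La_{\le m-S}\subseteq J_m^+$. Now (ii) gives
\[
 [\La_m,\La_n]\subseteq[J_{m+S}^+,J_{n+S}^+]\subseteq J_{m+n+2S}^-\subseteq\La_{\le m+n+S}.\qedhere
\]
\end{proof}

Call a function $e\colon\Z\to\Z$ \emph{admissible} if it is non-decreasing, unbounded in both directions, and
satisfies $e(m)+e(n)\le e(m+n)$. Subtracting a non-negative integer preserves admissibility. We write
$x_+=\max\{x,0\}$.

\begin{lemma}\label{L:adm}
For all integers $k,b\ge1$ there are admissible functions $e_1,\dots,e_k$ with
$\sum_je_j(m)=bm-(k-b)_+$.
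\end{lemma}

\begin{proof}
If $k\le b$, take $e_j(m)=a_jm$, where the $a_j$ are positive integers with sum $b$. Otherwise put $l=k-b+1$.
Take $b-1$ copies of the function $m$, together with the functions $\lfloor(m-i)/l\rfloor$ for $0\le i<l$.
The latter add up to $m-l+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:width}{[\,$2^\circ$]}]
For the stated value of $S$ we have $\Delta\ge(M-N)_+$. Hence there are admissible functions $e_1,\dots,e_M$ with sum
$Nm-\Delta$. Let both $\Lambda_m^+$ and $\Lambda_m^-$ be $w^{-e_j(m)}\g[[w]]$ at $Q_j$. Then
$\V_m^\pm=E\otimes\ell_m$, where
\begin{equation}\label{E:lm}
 \ell_m=\cO\Big(\sum_je_j(m)Q_j-(m-S+1)P\Big),\qquad \deg\ell_m=g-1 .
\end{equation}
The data are not resonant. By Proposition \ref{P:theta}(b), for a general bundle all the $E\otimes\ell_m$ have
no cohomology. So Lemma \ref{L:split} applies.

If $M\le N+1$, then $\lceil\mu\rceil=\max\{N,M\}$, so this value of $S$ equals $S_0$.
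\end{proof}

\begin{proof}[Proof of Theorem \ref{T:width}{[\,$3^\circ$]}]
Let $S=1+\lceil g/N\rceil$, so that $\Delta\ge1$. Let $e$ be a regular nilpotent element of $\g$, and let $\fa$ be its
centralizer. It is abelian, and $\fa\subseteq\fa^\perp=[\g,e]$; see \cite{Kos}. Put
\[
 \lambda^+=\fa+w\g[[w]],\qquad \lambda^-=w\fa^\perp+w^2\g[[w]] .
\]
Then $\lambda^-\subset\lambda^+\subseteq w^{-1}\lambda^-$. Since $[\fa,\fa]=0$ and $[\fa,\g]\subseteq\fa^\perp$, we also have
$[\lambda^+,\lambda^+]\subseteq\lambda^-$.

Choose positive integers $a_1,\dots,a_M$ with sum $N$. Let $\Lambda_m^\pm$ be $w^{-a_1m+\Delta-1}\lambda^\pm$ at $Q_1$, and
$w^{-a_jm}\g[[w]]$ at $Q_j$ for $j>1$. Conditions (i) and (ii) of Lemma \ref{L:split} hold by the above inclusions.

Define $\ell_m$ by \eqref{E:lm}, with $e_1(m)=a_1m-\Delta$ and $e_j(m)=a_jm$ for $j>1$. Then $H^0(\V_m^-)$ consists of the
sections of $E\otimes\ell_m$ whose value at $Q_1$ lies in $\fa^\perp$. The space $H^1(\V_m^+)^*$ has the same
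description, with $K\ell_m^{-1}$ in place of $\ell_m$. To obtain (iii) for a general bundle, it thus suffices to
find, for each $\ell$ of degree $g-1$, one framed bundle such that no non-zero section of $E\otimes\ell$ has its value at
$Q_1$ in $\fa^\perp$. By Proposition \ref{P:theta} only two cases need attention.

Suppose that $g\ge2$ and that $H^0(E\otimes\ell)$ is a line $\C s$ for a general bundle. By Proposition \ref{P:gap}(b),
$s(Q_1)\ne0$. The adjoint representation is irreducible, so a change of framing moves $s(Q_1)$ out of $\fa^\perp$.

Suppose that $g=1$ and $\ell=\cO$. A general $T$-bundle of degree zero has $H^0(E)=\ft$. The nilpotent cone is closed and
meets $\ft$ only in $0$. Hence its projection to $\g/\ft$ is finite, and so is unramified at some regular nilpotent
element $e'$. This means that $\ft\cap[\g,e']=0$. Since $e'$ is conjugate to $e$, a change of framing again gives what is required.
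\end{proof}

For large $M$, the width in $2^\circ$ grows like $M/N$, which is faster than the growth of $S_0$. To approach $S_0$ we replace
divisors by lattices of Moy--Prasad type \cite{MP}.

Put $c=\hh+1$, so that $\nu=rc$. Assign the degree $\operatorname{ht}\alpha+cl$ to $w^l\g_\alpha$, where
$\operatorname{ht}\alpha$ is the height of the root $\alpha$, and the degree $cl$ to $w^l\ft$. Let $\fk_i$ be the lattice of
series all of whose terms have degree at least $-i$. Then $[\fk_i,\fk_{i'}]\subseteq\fk_{i+i'}$. Heights are less than
$\hh$ in absolute value, so $\fk_0=\fb+w\g[[w]]$, where $\fb$ is the standard Borel subalgebra. In particular, every $\fk_i$ is stable under $\ad(w\g[[w]])$.

For $i\ge1$ the number $n_i$ of roots of height $i$ equals the number of exponents of $\g$ which are at least $i$
\cite{Kos}. The exponents are symmetric under $x\mapsto\hh-x$. Hence $n_i+n_{c-i}=r$ for $1\le i\le\hh$. So
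$\dim\fk_i/\fk_{i-1}=r$ for all $i\in\Z$, and
\begin{equation}\label{E:volk}
 \vol\fk_i=r(i-\hh/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:width}{[\,$4^\circ$]}]
In view of $3^\circ$ we may assume that $M>N$. We divide $Q$ into $N$ non-empty groups, and define the lattices
of level $m$ for each group. For a group of one point, take $w^{-m}\g[[w]]$. For a group of $k\ge2$ points, take
$\fk_{e_1(m)},\dots,\fk_{e_k(m)}$, with the functions of Lemma \ref{L:adm} for $b=c$. The commutator of the lattices of levels $m$ and $n$
lies in the lattice of level $m+n$. By \eqref{E:volk}, the total volume at level $m$ for a group of $k$ points is $\nu(m-\delta_k)$, where
\[
 \delta_1=0,\qquad \delta_k=\frac k2-\frac k{2c}\quad(2\le k\le c),\qquad
 \delta_k=\frac{\hh+2}{2\hh+2}\,k-1\quad(k\ge c).
\]

Let $\delta$ be the sum of these numbers over the groups. If $M\ge cN$, let every group have at least $c$ points. Then
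$\delta=\frac{\hh+2}{2\hh+2}M-N$. If $M<cN$, let every group have $1$ or $c$ points, except for at most one group of
intermediate size. Since $\delta_k=(k-1)/2$ for $k=1$ and $k=c$, we then have $\delta\le(M-N+1)/2$. In both cases
$\delta\le\mu-N+\frac12$.

For the stated value of $S$ it follows that $\Delta\ge\mu-N+\frac72\ge\delta+3$. Some group has at least two points. Subtracting
$1$ from one of its functions $e_j$ increases $\delta$ by $1/c$. So we may assume that
\[
 3\le\Delta-\delta<3+1/c .
\]

If $N=1$, let $\Lambda_m^+$ and $\Lambda_m^-$ be the systems of levels $m-2$ and $m-4$ respectively. If $N\ge2$, let them have
levels $m-1$ and $m-2$ respectively in the first two groups, and level $m$ in the others. Conditions (i) and (ii)
of Lemma \ref{L:split} hold in both cases. By \eqref{E:chi},
\[
 \chi(\V_m^+)=\nu(\Delta-\delta-2)\ge\nu,\qquad
 \chi(\V_m^-)=\nu(\Delta-\delta-4)<-(\nu-r).
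\]
Hence (iii) holds for a general bundle, by Proposition \ref{P:gap}(c).
\end{proof}

\section{Central extensions}\label{S:central}

A $2$-cocycle $\eta$ on $\La$ is \emph{local} with respect to an almost graded structure if
$\eta(\La_m,\La_n)=0$ whenever $|m+n|$ is large enough. These are the cocycles which define almost graded central
extensions. They are classified in \cite{SSlax,Sch,Sh} for the particular structures constructed there. We now
treat all structures of type $(P,Q)$.

Identify $\La$ with $\g\otimes\A$ by Proposition \ref{P:gauge}. Let $\s_1,\dots,\s_l$ be the simple ideals of $\g$, and let
$\langle\cdot,\cdot\rangle_a$ be the Killing form of $\s_a$, extended by zero to the other ideals. For
$C=(C_1,\dots,C_l)$ with $C_a\in H_1(\Sigma\setminus\Pi,\C)$, put
\[
 \eta_C(L,L')=\sum_{a=1}^l\int_{C_a}\langle L,dL'\rangle_a .
\]
Let $C_P$ be the sum of small positively oriented circles around the points $P_i$.

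\begin{theorem}\label{T:central}
\begin{itemize}
\item[]
\item[$1^\circ$] The map $C\mapsto[\eta_C]$ is an isomorphism of $H_1(\Sigma\setminus\Pi,\C)^l$ onto $H^2(\La,\C)$. In particular,
$\dim H^2(\La,\C)=l(2g-1+|\Pi|)$.
\item[$2^\circ$] For any structure of type $(P,Q)$, the class $[\eta_C]$ contains a local cocycle if and only if every
$C_a$ is a multiple of $C_P$.
\item[$3^\circ$] If $\g$ is simple, then for every two-sided almost graded structure there is exactly one non-trivial
almost graded central extension by $\C$, up to equivalence and rescaling.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T:central}{[\,$1^\circ$]}]
After Proposition \ref{P:gauge}, this is a case of Kassel's theorem \cite{Kas}. That theorem identifies $H^2(\s\otimes\A,\C)$, for simple $\s$, with the
dual of $\Omega^1_\A/d\A$, a functional $\varphi$ giving the cocycle $\varphi(\langle L,dL'\rangle)$. Here
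$\Omega^1_\A/d\A=H^1(\Sigma\setminus\Pi,\C)$. Finally, $H^2$ is additive for direct sums of perfect Lie algebras.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:central}{[\,$2^\circ$, $3^\circ$]}]
Let $L\in\La_m$ and $L'\in\La_n$. By Lemma \ref{L:lattice}(b), the form $\langle L,dL'\rangle_a$ is holomorphic at all $Q_j$ for
$m+n\ll0$, and at all $P_i$ for $m+n\gg0$. In either case its integral over $C_P$ vanishes. So the condition is sufficient.

Conversely, let $\eta$ be a local cocycle cohomologous to $\eta_C$. Take $H\in\s_a$ with $\langle H,H\rangle=1$. Coboundaries
vanish on commuting pairs, so
\[
 \eta(Hf,Hf')=\int_{C_a}f\,df'\qquad(f,f'\in\A).
\]
For $m\ll0$ the cocycle $\eta$ vanishes on $\La_{\le m}\times\La_{\le m}$. By Lemma \ref{L:lattice}(a), the above bilinear form
therefore has finite rank on $\cO(\Sigma\setminus P)$. Hence there is a non-constant $f'\in\cO(\Sigma\setminus P)$ such that
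$\int_{C_a}f\,df'=0$ for all $f\in\cO(\Sigma\setminus P)$.

Every class in $H^1(\Sigma\setminus P,\C)$ is represented by a regular $1$-form. Subtracting the differential of a function with suitable
jets at the zeros of $df'$, we can make this form divisible by $df'$. So $C_a$ is homologous to zero in $\Sigma\setminus P$.
By symmetry it is also homologous to zero in $\Sigma\setminus Q$. By the Mayer--Vietoris sequence, $C_a$ lies in the image
of $H_2(\Sigma,\C)$, which is spanned by $C_P$.

Assertion $3^\circ$ follows from $1^\circ$, $2^\circ$ and Theorem \ref{T:type}[\,$1^\circ$], since $C_P\ne0$.
\end{proof}

\section{Examples of resonant data}\label{S:ex}

We show that the non-resonance assumption in Theorem \ref{T:width}[\,$2^\circ$] cannot be dropped, and that the bound $S_0+1$ in
$3^\circ$ is attained.

Let $\g$ be simple, and suppose that an adapted structure satisfies $NS=g-1+N$. Then \eqref{E:lower} for $m=0$
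forces $\vol\Lambda_0^j=0$ for all $j$. By Lemma \ref{L:lattice}(c), each $\Lambda_0^j$ is self-dual, and
$\Lambda_{-1}^j\subseteq w\Lambda_0^j$. So the lattices $\Lambda_0^j$ extend the trivial bundle on $\Sigma\setminus Q$ to a bundle $E$ of Lie
algebras whose Killing form is non-degenerate everywhere. By the rigidity of semi-simple Lie algebras, $E$ is associated with a
principal $\Aut\g$-bundle. The vanishing of $H^1(\V_0)$ and $H^1(\V_{-1})$ gives
\begin{equation}\label{E:equal}
 H^1\big(E((S-1)P)\big)=0,\qquad H^1\big(E(SP-Q)\big)=0 .
\end{equation}

\subsection{The case of genus one}
Let $g=1$ and $M\le N$. Then $S_0=1$, and $\Smin\le2$ by Theorem \ref{T:width}[\,$3^\circ$].

For $\g$ of type $G_2$, $F_4$ or $E_8$ we have $\Smin=2$ for all data. Indeed, here $\Aut\g=G$, so width $1$ and \eqref{E:equal} would give
$H^1(E)=0$ for a general $G$-bundle. For a general $T$-bundle of degree zero, however, $H^1(\ft\otimes\cO)\to H^1(E)$ is an isomorphism. Such
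bundles therefore fill an open substack of the stack of $G$-bundles, and on it $h^1(E)=r$.

For $\g=\mathfrak{sl}(n)$ the value $1$ does occur. Let $E$ be the bundle of traceless endomorphisms of a stable bundle of rank $n$ and degree $1$.
It is the direct sum of the non-trivial $n$-torsion line bundles \cite{At}. Suppose that the class of $\sum_ja_jQ_j-P$ has infinite order
for some positive integers $a_j$ with sum $N$. Then Lemma \ref{L:split} applies with $S=1$ and the lattices $w^{-a_jm}\g[[w]]$. So $\Smin=1$.

\subsection{The case of two Weierstrass points}
Let $N=M=1$, so that $S_0=g$. Let $\Sigma$ be hyperelliptic of odd genus $g\ge3$, and let $P$ and $Q$ be Weierstrass points. We claim that
\[
 \Smin=\begin{cases} g & \text{if the rank of $\g$ is even},\\ g+1 & \text{if the rank of $\g$ is odd}.\end{cases}
\]
The first case is not resonant. In the second, $\Smin\le g+1$ by Theorem \ref{T:width}[\,$3^\circ$], and it remains to exclude $S=g$.

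The divisors $(g-1)P$ and $gP-Q\sim(g-2)P+Q$ are theta characteristics, with $h^0$ equal to $(g+1)/2$ and $(g-1)/2$ respectively. So they have
opposite parities. The orthogonal bundle $E$ is orientable, since it is trivial on $\Sigma\setminus Q$. Hence, by \cite{Ser}, for every theta characteristic $\ell$,
\[
 h^0(E\otimes\ell)\equiv h^0(\ell)\dim\g+w_2(E)\pmod 2 .
\]
As $\dim\g$ is odd, $h^1(E\otimes\ell)=h^0(E\otimes\ell)$ is odd for one of our two theta characteristics. This contradicts \eqref{E:equal}.

\begin{thebibliography}{99}

\bibitem{At} M.F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{BM} I. Biswas, S. Mukhopadhyay, \emph{Torsors on moduli spaces of principal $G$-bundles}, arXiv:2404.12877.

\bibitem{DS} V.G. Drinfeld, C. Simpson, \emph{$B$-structures on $G$-bundles and local triviality}, Math. Res. Lett. \textbf{2} (1995), 823--829.

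\bibitem{Har} G. Harder, \emph{Halbeinfache Gruppenschemata \"uber Dedekindringen}, Invent. Math. \textbf{4} (1967), 165--191.

\bibitem{Hit} N. Hitchin, \emph{Spinor-valued Higgs fields}, arXiv:2404.12981.

\bibitem{Kas} C. Kassel, \emph{K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra}, J. Pure Appl. Algebra \textbf{34} (1984), 265--275.

\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Fixed point varieties on affine flag manifolds}, Israel J. Math. \textbf{62} (1988), 129--168.

\bibitem{Kos} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem{Klax} I.M. Krichever, \emph{Vector bundles and Lax equations on algebraic curves}, Comm. Math. Phys. \textbf{229} (2002), 229--269.

\bibitem{KN} I.M. Krichever, S.P. Novikov, \emph{Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons}, Funct. Anal. Appl. \textbf{21} (1987), 126--142.

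\bibitem{KSlax} I.M. Krichever, O.K. Sheinman, \emph{Lax operator algebras}, Funct. Anal. Appl. \textbf{41} (2007), 284--294.

\bibitem{LS} Y. Laszlo, C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{30} (1997), 499--525.

\bibitem{MP} A. Moy, G. Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem{Mum} D. Mumford, \emph{Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{4} (1971), 181--192.

\bibitem{Ram} A. Ramanathan, \emph{Stable principal bundles on a compact Riemann surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem{Sch} M. Schlichenmaier, \emph{Multipoint Lax operator algebras: almost-graded structure and central extensions}, Sb. Math. \textbf{205} (2014); arXiv:1304.3902.

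\bibitem{SSwzw} M. Schlichenmaier, O.K. Sheinman, \emph{The Wess--Zumino--Witten--Novikov theory, Knizhnik--Zamolodchikov equations, and Krichever--Novikov algebras, I}, arXiv:math/9812083.

\bibitem{SSlax} M. Schlichenmaier, O.K. Sheinman, \emph{Central extensions of Lax operator algebras}, Russian Math. Surveys \textbf{63} (2008), 727--766.

\bibitem{Ser} J.-P. Serre, \emph{Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990), 547--552.

\bibitem{Sh} O.K. Sheinman, \emph{Lax operator algebras and gradings on semi-simple Lie algebras}, arXiv:1406.5017.

\bibitem{ShSurvey} O.K. Sheinman, \emph{Lax operator algebras and integrable systems}, Russian Math. Surveys \textbf{71} (2016); arXiv:1602.04320.

\bibitem{Tate} J. Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{1} (1968), 149--159.

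\end{thebibliography}

\end{document}
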